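\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\newcommand{\prop}{\operatorname{prop}}
\title{The Largest Neighborly Codes and the Number of Neighborly Simplices in \(\mathbb{R}^d\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(S_d\) be the largest number of \(d\)-simplices in \(\mathbb R^d\) whose pairwise intersections are all \((d-1)\)-dimensional. We prove that \(S_d\le\frac{10}{7}2^d\). We also prove the conjecture of Kisielewicz and Przes{\l}awski that the largest neighborly \(d\)-code \(V\subset\{0,1,*\}^n\) without twin pairs has \(3\cdot2^{d-2}\) words, and we show that this code is unique up to isomorphism.
\end{abstract}

\section{Introduction}

Put \(A=\{0,1,*\}\) and, for a word \(v\in A^n\), put \(\prop(v)=\{i:v_i\ne*\}\). Words \(u,v\) \emph{conflict} at the position \(i\) if \(\{u_i,v_i\}=\{0,1\}\). A set \(V\subset A^n\) is a \emph{neighborly code} if any two of its words conflict at exactly one position. It is a \emph{\(d\)-code} if \(|\prop(v)|=d\) for all \(v\in V\). Two words \(u,v\) of a neighborly code form a \emph{twin pair} if \(\prop(u)=\prop(v)\). We write \(M_d\) for the largest size of a neighborly \(d\)-code without twin pairs, the length \(n\) being arbitrary.

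A family of \(d\)-simplices in \(\mathbb R^d\) is \emph{neighborly} if any two members meet in a set of dimension \(d-1\), and \(S_d\) is the largest size of such a family. The problem of finding \(S_d\) goes back to Bagemihl \cite{Bag} and Baston \cite{Bas}. Zaks proved that \(S_d\ge2^d\) \cite{Z81} and that \(S_3=8\) \cite{Z91}. The bound \(S_d\le2^{d+1}\) of Perles \cite{Per} was lowered by one in \cite{AZ} and by two in \cite{KP}, and Kisielewicz \cite{K} showed that \(2^{d+1}-S_d\to\infty\). Recently Grytczuk, Kisielewicz and Przes{\l}awski \cite{GKP} disproved the old conjecture \(S_d=2^d\) and obtained
\[
\tfrac98\,2^d\le S_d<\tfrac{35}{23}\,2^d\qquad(d\ge4),
\]
as well as \(S_4\le24\). We improve the upper bounds.

\paragraph{Theorem 1.} \emph{For every \(d\ge1\) we have \(S_d\le\frac{10}{7}\,2^d\). In particular, \(S_4\le22\).}

\medskip
Simplices are turned into words in the usual way \cite{Bas,Per,K}. List the hyperplanes \(H_1,\dots,H_n\) spanned by facets of members of a neighborly family, and label the sides of each by \(0\) and \(1\). The word of a simplex has the letter \(\varepsilon\) at the position \(i\) if the simplex has a facet in \(H_i\) and lies on the side \(\varepsilon\); its other letters are stars. The result is a neighborly \((d+1)\)-code without twin pairs, with one word for each simplex. Thus \(S_d\le M_{d+1}\).

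Kisielewicz and Przes{\l}awski \cite{KP} showed that \(M_d\ge3\cdot2^{d-2}\) and conjectured that equality holds. It was known that \(2^d-M_d\to\infty\) \cite{K}, that \(M_d<\frac{35}{46}2^d\), and that the conjecture is true for \(d\le8\) \cite{GKP}. We prove it in full.

\paragraph{Theorem 2.} \emph{For every \(d\ge2\) we have \(M_d=3\cdot2^{d-2}\).}

\medskip
In Section 5 we show that the extremal code is unique, as conjectured in \cite[Remarks 2]{K}. Theorem 2 gives only \(S_d\le\frac32 2^d\), so Theorem 1 needs more geometry. Call three words of a \(d\)-code a \emph{tight triple} if together they have non-star letters in at most \(d+1\) positions. Codes of simplices have no tight triples (Lemma 2), and Theorem 1 will follow from

\paragraph{Theorem 3.} \emph{For \(d\ge3\), a neighborly \(d\)-code without twin pairs and without tight triples has at most \(\frac57\,2^d\) words.}

\medskip
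We prove Theorems 2 and 3 together. We admit words with fewer than \(d\) non-star letters, give them suitable weights, and study a code of maximal weight. Local replacements show that, unless it can be reduced, such a code uses too few positions to satisfy a refinement of the Graham--Pollak theorem \cite{GP}. That theorem was applied to neighborly simplices already by Zaks \cite{Z91}. Our reduction is a weighted variant of the inflation of a code introduced in \cite{K}.

\section{The Structure of Neighborly Codes}

In this section we fix the notation and prove two lemmas, one algebraic and one geometric.

A \emph{literal} is a pair \(p=(i,\varepsilon)\) with \(\varepsilon\in\{0,1\}\), and \(\bar p=(i,1-\varepsilon)\). We identify a word \(v\) with the set \(\{(i,v_i):i\in\prop(v)\}\), so that \(|v|=|\prop(v)|\). Positions containing only stars are added and deleted freely. For a neighborly code \(V\) let \(V^p=\{v\in V:p\in v\}\). For every \(v\in V\), the sets \(V^{\bar p}\), \(p\in v\), are disjoint and cover \(V\setminus\{v\}\).

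Suppose that \(Q\cup\{y\}\) and \(Q\cup\{\bar y\}\) are twins in \(V\). Any other word conflicts once with each of them. Hence it contains neither \(y\) nor \(\bar y\), and it conflicts exactly once with \(Q\). Replacing the twins by \(Q\) therefore gives a neighborly code. We call this \emph{merging} (compare \cite[Section 5]{GKP}).

A literal \(z\) is \emph{private} to \(v\) if \(V^z=\{v\}\). Words \(v,u\) form a \emph{couple} if some \(z\) is private to \(v\) and \(\bar z\) is private to \(u\). We then say that \(v\) is \emph{coupled by} \(z\), and we put \(D(v)=v\setminus(u\cup\{z\})\). We use \(D(v)\) only when the couples are pairwise disjoint. In that case \(m(p)\) denotes the number of coupled words \(v\) with \(p\in D(v)\).

The Graham--Pollak theorem says that \(n\ge|V|-1\). Its proof by inertia \cite{GP} can be refined as follows.

\paragraph{Lemma 1.} \emph{Let \(V\subset A^n\) be a neighborly code whose couples are pairwise disjoint, and let a literal \(p_v\in D(v)\) be chosen for each coupled word \(v\). Then}
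\begin{equation}\label{GP}
2n\ge2|V|-2+\sum_{v\ \mathrm{coupled}}\frac1{m(p_v)}.
\end{equation}

\paragraph{Proof.} Take a real vector space with a basis consisting of \(e_0\) and of vectors \(e_p\), one for each of the \(2n\) literals. Define a symmetric bilinear form by \(\langle e_0,e_0\rangle=1\) and \(\langle e_p,e_{\bar p}\rangle=-1\), all other products of basis vectors being zero. Its signature is \((n+1,n)\). Let \(f_v=e_0+\sum_{p\in v}e_p\). The product \(\langle f_u,f_v\rangle\) is one minus the number of conflicts of \(u\) and \(v\), so the vectors \(f_v\), \(v\in V\), are orthonormal.

To a couple \(v,u\), with \(v\) coupled by \(z\), assign the vector
\[
g=f_v-f_u-e_z+e_{\bar z}=\sum_{p\in D(v)}e_p-\sum_{p\in D(u)}e_p .
\]
By the first expression, \(g\) is orthogonal to every \(f_x\), \(x\in V\). As the couples are disjoint, the second expression shows that \(g\) is orthogonal to \(e_y\) and \(e_{\bar y}\) whenever some word is coupled by \(y\). Hence \(g\) is orthogonal to the vectors of all couples, itself included. If these vectors have rank \(r\), then together with the \(f_x\) they span a positive semidefinite subspace of dimension \(|V|+r\). Therefore \(|V|+r\le n+1\).

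Order the couples at random. Exactly \(m(p)\) of their vectors have a nonzero coordinate at \(e_p\), and the first of these is not in the span of its predecessors. So the vector of the couple \(v,u\) increases the rank with probability at least
\[
\max\Bigl\{\frac1{m(p_v)},\frac1{m(p_u)}\Bigr\}\ge\frac12\Bigl(\frac1{m(p_v)}+\frac1{m(p_u)}\Bigr).
\]
Thus \(2r\ge\sum_v1/m(p_v)\). \(\square\)

\medskip
It is shown in \cite{GKP} that no three words in the code of a neighborly family in \(\mathbb R^d\) share \(d-1\) literals. We need a little more.

\paragraph{Lemma 2.} \emph{The \((d+1)\)-code of a neighborly family of simplices in \(\mathbb R^d\) has no tight triple.}

\paragraph{Proof.} Let \(\ell_i\) be an affine function that vanishes on \(H_i\) and is positive on the side \(0\). The barycentric coordinates of the simplex with the word \(v\) give an identity \(\sum_i\lambda^v_i\ell_i=1\), where \(\lambda_i^v\) is positive, negative or zero according as \(v_i\) is \(0\), \(1\) or \(*\). Moreover, the \(\ell_i\) with \(i\in\prop(v)\) form a basis of the space of affine functions.

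Suppose that \(u,v,x\) use only \(d+2\) positions. The solutions of \(\sum\lambda_i\ell_i=1\) supported on these positions form a line, and we may assume that \(\lambda^v\) lies between \(\lambda^u\) and \(\lambda^x\). One of the \(d+2\) coordinates vanishes at \(\lambda^v\). It does not vanish at \(\lambda^u\), as there are no twins, so it has opposite signs at \(\lambda^u\) and \(\lambda^x\). The coordinate at which \(u\) and \(v\) conflict is a different one, and it too has opposite signs at \(\lambda^u\) and \(\lambda^x\). Thus \(u\) and \(x\) conflict twice, a contradiction. \(\square\)

\section{The Weight of a Code}

In this section we introduce our main tool. Fix \(d\ge3\) and \(\mu\in\{\frac34,\frac57\}\), and put
\[
w_0=1,\qquad w_1=\tfrac32,\qquad w_2=3,\qquad w_t=\mu2^t\quad(t\ge3).
\]
A word \(v\) with \(|v|\le d\) has \emph{level} \(t=d-|v|\) and \emph{weight} \(w(v)=w_t\). Words of level \(0\) are \emph{full}. The weight of a set of words is the sum of their weights. Note that any such sum below \(\frac{40}7\) is a multiple of \(\frac12\).

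A neighborly code is \emph{admissible} if its words have at most \(d\) literals, it has no twin pair and, when \(\mu=\frac57\), its full words contain no tight triple. The words of a neighborly code describe disjoint subcubes of \(\{0,1\}^n\), and \(w_t\le2^t\). Hence an admissible code satisfies \(|V|\le2^d\) and \(w(V^p)\le2^{d-1}\). An admissible code of the largest possible weight is called \emph{optimal}. The code consisting of the empty word is admissible, so an optimal code has weight at least \(w_d\).

We shall often form a neighborly code \(W\) from some words of an admissible code (\emph{old} words) and some \emph{new} words of positive level. Merging twins in \(W\) for as long as possible gives an admissible code, since no full word is created. A merging of two words of level \(2\) \emph{costs} \(6-8\mu\le\frac27\) in weight, and other mergings cost nothing. There are no old twins, so each merged word is built from at least one new word. Consequently,
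\begin{equation}\label{cost}
\text{the total cost is at most }\tfrac27\text{ for each new word of level 1 or 2.}
\end{equation}

For a literal \(p\), a word \(v\in V\) and a set \(T\subset v\), let
\[
b(p)=w(V^{\bar p}),\qquad b(T)=\sum_{p\in T}b(p),\qquad G(v,T)=\{v\}\cup\bigcup_{p\in T}V^{\bar p}.
\]
The set \(G(v,T)\) has weight \(w(v)+b(T)\), and every word of \(V\) outside it conflicts exactly once with \(v\setminus T\).

\paragraph{Lemma 3.} \emph{Let \(V\) be an optimal code.}
\begin{enumerate}
\item[(a)] \emph{If \(v\in V\) has level \(t\) and \(T\subset v\), then \(w(v)+b(T)\ge w_{t+|T|}\).}
\item[(b)] \emph{Let \(Q\ne R\) be words of level \(i\ge2\) that do not conflict, and let \(G\subset V\). If every word of \(V\setminus G\) conflicts exactly once with \(Q\) and exactly once with \(R\), then \(w(G)\ge2^i\).}
\item[(c)] \emph{Both words of any couple are full.}
\item[(d)] \emph{Suppose that the couples are disjoint. If \(v\) is coupled by \(z\) and \(z\in T\subset v\setminus D(v)\), then \(1+b(T)\ge2^{|T|}\). Moreover, \(m(p)\le\frac75b(p)\) for every literal \(p\).}
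\end{enumerate}

\paragraph{Proof.} (a) Suppose not. Replace \(G(v,T)\) by the new word \(v\setminus T\) and merge. If \(t+|T|\ge3\), merging costs nothing. Otherwise the replacement gains at least \(\frac12\) and merging costs at most \(\frac27\). In both cases the weight increases, which is impossible.

(b) Take a complete binary tree of depth \(i\), and give each inner vertex its own unused position. The paths from the root to the leaves define \(2^i\) words with \(i\) literals each, any two of which conflict exactly once. For each pair of sibling leaves, add \(Q\) to one word and \(R\) to the other. Replacing \(G\) by these \(2^i\) full words gives a neighborly code. We claim that it is admissible; then (b) follows.

No twins appear, since \(\prop(Q)\ne\prop(R)\) and non-siblings use different positions of the tree. In a tight triple, each word has only one position that a given other word lacks. A word of the tree has \(i\ge2\) positions that no word of \(V\) uses, so a new tight triple would lie within the tree. It would then consist of two siblings and a cousin. But one of the two siblings has a position of the tree and a position of \(Q\cup R\) that the cousin lacks. This proves the claim.

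(c) Suppose that \(v\) is coupled with \(u\) by \(z\), and that the level \(t\ge1\) of \(v\) is at least that of \(u\). Since \(w_t+w_{t-1}<w_{t+1}\), part (a) with \(T=\{z\}\) shows that the levels are equal. The words are not twins, so (b) applies to \(v\setminus\{z\}\), \(u\setminus\{\bar z\}\) and \(G=\{u,v\}\). It gives \(2w_t\ge2^{t+1}\), which is false.

(d) Let \(u\) be the partner of \(v\). Both words are full and they are not twins, so \(D(v)\neq\emptyset\). The first inequality is trivial for \(T=\{z\}\). Otherwise apply (b) to \(v\setminus T\), \(u\setminus(T\cup\{\bar z\})\) and \(G(v,T)\).

For the second inequality, consider the \(m(p)\) coupled words \(v\) with \(p\in D(v)\). Delete their partners and all of \(V^{\bar p}\). Then remove from each such \(v\) the literal \(p\) and the literal by which it was coupled. The code stays neighborly, and each of these couples, of weight \(2\), has become a word of weight \(3\). By \eqref{cost} and optimality, \(m(p)-b(p)-\frac27m(p)\le0\). \(\square\)

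\medskip
By (a), \(b(p)\ge w_{t+1}-w_t\) for every literal \(p\) of a word of level \(t\). In particular,
\begin{equation}\label{minb}
b(p)\ge1\ \text{ if }t=0,\qquad b(p)\ge\tfrac32\ \text{ if }t=1,\qquad b(p)\ge3\ \text{ if }t\ge2.
\end{equation}

Call a full word \(x\) of an optimal code \(V\) \emph{removable} if it has a set \(Z\) of private literals such that either \(|Z|=1\) and \(b(Z)\ge2\), or \(|Z|=2\) and \(b(Z)=2\). By \eqref{minb}, all words containing a literal \(\bar z\) with \(z\in Z\) are full. The \emph{reduction} \(W\) of \(V\) is obtained by deleting \(x\) and erasing the literals \(\bar z\), \(z\in Z\), from all words. It is a neighborly code with \(b(Z)\) new words, all of level \(1\), and
\begin{equation}\label{red}
w(W)=w(V)-1+\tfrac12b(Z)\ge w(V).
\end{equation}

We shall also use the Tomi\'c--Weyl inequality, in the following form.

\paragraph{Lemma 4.} \emph{Let \(\psi\) be a positive, decreasing, convex function on \((0,\infty)\). Let \(0<b_1\le b_2\le\cdots\), and let \(c_1,c_2,\ldots>0\) satisfy \(b_1+\dots+b_i\ge c_1+\dots+c_i\) for all \(i\). Then \(\sum\psi(b_i)\le\sum\psi(c_i)\). If \(\psi\) is strictly convex, the sums are finite and \(b_1\ne c_1\), then the inequality is strict.}

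\paragraph{Proof.} The numbers \(\lambda_i=-\psi'_+(b_i)\) are nonnegative and nonincreasing, and \(\psi(c_i)-\psi(b_i)\ge\lambda_i(b_i-c_i)\). Sum by parts. \(\square\)

\medskip
In this situation we say that we \emph{compare} \((b_i)\) with \((c_i)\).

\section{Proofs of Theorems 1, 2 and 3}

The proofs rest on the following statement, which holds for both values of \(\mu\).

\paragraph{Proposition 1.} \emph{Every optimal code with at least two words has a removable word.}

\paragraph{Proof.} Suppose that \(V\) is a counterexample, and delete its unused positions. By \eqref{minb}, both literals occur at each of the remaining \(n\) positions. Since no word is removable, Lemma 3(c) shows that the couples are disjoint. For the same reason, \(b(p)=1\) for a literal \(p\in v\) only if \(v\) is coupled by \(p\). For each coupled \(v\) choose \(p_v\in D(v)\) with the smallest value of \(b\), and call \(p_v\) the \emph{marked} literal of \(v\).

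We give each word \(v\) a \emph{share} \(\sigma(v,p)\) in each of its literals. Put \(\kappa=\frac{10}{49}\). For a marked literal let \(\sigma(v,p_v)=\kappa/b(p_v)\). For an unmarked one let \(\sigma(v,p)=w(v)/b(p)\), except in the cases listed in Table 1.

\begin{table}[htbp]\centering
\caption{Exceptional shares of unmarked literals. A dot means that the share is \(w(v)/b(p)\), and a dash marks a case excluded by \eqref{minb}.}
\medskip
\begin{tabular}{cccccc}
\hline
\(b(p)\) & \(3/2\) & \(2\) & \(5/2\) & \(3\) & \(7/2\)\\\hline
level 0 & 0.57 & \(\cdot\) & 0.43 & 0.36 & 0.305\\
level 1 & 0.86 & 0.86 & \(\cdot\) & 0.54 & \(\cdot\)\\
level 2 & -- & -- & -- & 0.92 & \(\cdot\)\\\hline
\end{tabular}
\end{table}

\medskip\noindent
\textbf{Claim 1.} \emph{At each position, the shares of all words and the numbers \(1/m(p_v)\), for the marked literals at this position, add up to at least \(2\).}

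\medskip
Let \(p,\bar p\) be the literals at the position, with \(a=w(V^p)\ge b=w(V^{\bar p})\), and let \(m=m(p)\). If \(b=1\), then the position is that of a couple and the total is \(2\). So let \(b\ge\frac32\).

A marked literal \(q\) contributes \(\kappa/b(q)+1/m(q)\), whereas unmarked it would contribute at most \(1.08/b(q)\). So marking causes no loss if \(m(q)\le b(q)\). This always holds for \(q=\bar p\), since \(m(\bar p)\le b\le a=b(\bar p)\). Nor is there a loss if \(b(q)=\frac32\), since then \(m(q)\le2\) by Lemma 3(d). Thus the marks can be ignored, except in \(V^p\) when \(m>b\ge2\).

\emph{Case 1: \(b=\frac32\).} Here \(V^{\bar p}\) is a single word of level \(1\), and \(a\ge2\) by Lemma 3(c). If \(a=2\), the total is \(2\cdot0.57+0.86=2\). If \(a\ge\frac52\), each \(v\in V^p\) has share at least \(0.57\,w(v)\), and the total is at least \(0.57a+1.5/a>2\).

\emph{Case 2: the share \(0.92\) occurs.} Then \(b=3\). Suppose that \(a=3\). By Lemma 3(c) one of the two sides has no word of level \(2\), so the total is \(0.92+1.08=2\). Otherwise the word of level \(2\) lies in \(V^p\), and \(a\ge4\). If \(a<6\), there is only one such word and \(m\le2\), so the total is at least \(a/3+3/a-0.08>2\). If \(a\ge6\), then, as \(m\le4\), each \(v\in V^p\) contributes at least \(0.3\,w(v)\). The total is at least \(0.3a+3/a>2\).

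\emph{Case 3: \(b\ge2\) and the share \(0.92\) does not occur.} Now every unmarked share is at least its standard value, and the standard values add up to \(a/b+b/a\ge2\). This settles the case \(m\le b\). Otherwise \(\xi=m/b\) lies in \((1,\frac75]\), and \(a/b\ge\xi\). At most \(m\) words of \(V^p\) have \(p\) marked, and each of them changes the standard sum by \(1/m-(1-\kappa)/b\). If this change is negative, the total is still at least
\[
\xi+\frac1\xi+1-(1-\kappa)\xi=1+\kappa\xi+\frac1\xi\ge1+\frac27+\frac57=2,
\]
because \(\kappa\xi+1/\xi\) decreases on \([1,\frac75]\). Claim 1 is proved.

\medskip\noindent
\textbf{Claim 2.} \emph{For each \(v\in V\) we have \(h(v):=\sum_{p\in v}\sigma(v,p)+2w(v)/w_d\le2\). Equality is possible only if \(v\) has level at least \(3\) and \(b(p)=w(v)\) for some \(p\in v\).}

\medskip
List the numbers \(b(p)\), for the unmarked \(p\in v\), in increasing order, and continue the list with \(w_d,2w_d,4w_d,\dots\). Since \(b(p)\le2^{d-1}<w_d\), we obtain a nondecreasing sequence \(b_1,b_2,\dots\). Give each added term \(b_i\) the share \(w(v)/b_i\). These shares sum to \(2w(v)/w_d\), so \(h(v)\) is the sum of all the shares.

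Let \(s_i=w(v)+b_1+\dots+b_i\). If \(v\) is not coupled and has level \(t\), then Lemma 3(a) gives \(s_i\ge w_{t+i}\) for all \(i\ge1\). For \(t\le2\) we shall use only the weaker bound \(s_i\ge\frac572^{t+i}\). Let \(\tau\) stand for the sequence \(\frac{80}7,\frac{160}7,\frac{320}7,\dots\), whose reciprocals sum to \(0.175\). Unless stated otherwise, Lemma 4 is applied with \(\psi(b)=1/b\).

\emph{Level \(t\ge3\).} Comparison with \(w_t,2w_t,4w_t,\dots\) gives \(h(v)\le2\), with equality only if \(b_1=w_t\).

\emph{Level \(2\).} If \(b_1=3\), compare the remaining terms with \(\frac{38}7,\tau\). If \(b_1\ge\frac72\), compare the whole sequence with \(\frac72,\frac{69}{14},\tau\). We obtain, respectively,
\[
h(v)\le0.92+3\bigl(\tfrac7{38}+0.175\bigr)<1.998,\qquad
h(v)\le3\bigl(\tfrac27+\tfrac{14}{69}+0.175\bigr)<1.991.
\]

\emph{Level \(1\).} Here \(b_1+b_2\ge\frac{59}{14}\) and \(b_3>3\). Suppose that \(b_1\le2\), so that \(b_2\ge\frac52\). If \(b_2=\frac52\), compare \(b_3,b_4,\dots\) with \(\frac{38}7,\tau\). If \(b_2\ge3\), compare \(b_2,b_3,\dots\) with \(3,\frac{69}{14},\tau\), and add \(0.04\) for a possible exceptional share. We obtain, respectively,
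\[
h(v)\le0.86+0.6+\tfrac32\bigl(\tfrac7{38}+0.175\bigr)<1.999,\qquad
h(v)\le0.86+0.54+\tfrac32\bigl(\tfrac{14}{69}+0.175\bigr)<1.97.
\]
If \(b_1\ge\frac52\), comparison with \(\frac52,\frac52,\frac{69}{14},\tau\), with \(0.08\) added for exceptional shares, gives \(h(v)<1.85\).

\emph{Level \(0\), not coupled.} Let \(\varphi(b)=1/b\) outside the interval \((2,4)\), let \(\varphi(3)=0.36\), and let \(\varphi\) be linear on \([2,3]\) and on \([3,4]\). This function is convex and decreasing. Every unmarked share of a full word is at most \(\varphi(b(p))\).

We have \(b_1\ge\frac32\) and \(b_1+b_2+b_3\ge\frac{33}7\). So the number \(j\) of terms equal to \(\frac32\) is at most \(2\), and the other terms are at least \(2\). Using \(\psi=\varphi\), compare these other terms with the sequence that consists of \(3-j\) twos followed by \(\frac{31}7+\frac j2,\tau\). This gives
\[
h(v)\le0.57j+\frac{3-j}2+\frac1{\frac{31}7+\frac j2}+0.175\le1.815+\frac7{38}<2 .
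\]

\emph{Level \(0\), coupled.} Here \(b_1=1\) and \(b_2\ge\frac32\). Write \(\beta=b(p_v)=\theta2^J\) with \(\frac12\le\theta<1\). Since \(\beta\ge\frac32\), we have \(J\ge1\). Lemma 3(a), applied to sets containing \(p_v\), gives
\begin{equation}\label{s1}
s_i\ge\tfrac57\,2^{i+1}-\beta\qquad(i\ge1).
\end{equation}
If \(b_i<\beta\), then none of the first \(i\) literals lies in \(D(v)\), and \(s_i\ge2^i\) by Lemma 3(d). Otherwise \(s_i\ge s_{i-1}+\beta\). By induction,
\begin{equation}\label{s2}
s_i\ge2^i\quad(i\le J),\qquad s_{J+1}\ge(1+\theta)2^J .
\end{equation}
Put \(\rho=\max\{\theta,\frac{13}7-\theta\}\). By \eqref{s1} and \eqref{s2}, we may compare \((b_i)\), using \(\psi=\varphi\), with
\begin{equation}\label{seq}
1,\ 2,\ \dots,\ 2^{J-1},\ \ \rho\,2^J,\ \ \bigl(\tfrac{33}7-\theta-\rho\bigr)2^J,\ \ \tfrac{40}7\,2^J,\ \ \tfrac{80}7\,2^J,\ \dots
\end{equation}
If no term of \eqref{seq} lies in \((2,4)\), we get \(h(v)\le2+2^{-J}(F(\theta)-2)\), where
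\[
F(\theta)=\frac\kappa\theta+\frac1\rho+\frac1{\frac{33}7-\theta-\rho}+\frac7{20}.
\]
The function \(F\) is convex on \([\frac12,\frac{13}{14}]\) and on \([\frac{13}{14},1]\), and
\[
F(\tfrac12)<1.85,\qquad F(\tfrac{13}{14})=\tfrac{118}{91}+\tfrac7{10}<1.997,\qquad F(1)<1.93.
\]
Hence \(h(v)<2\). A term of \eqref{seq} lies in \((2,4)\) only for \(\beta=\frac32\) and for \(\beta=\frac72\). In these cases, respectively,
\[
h(v)\le\tfrac23\kappa+1+\varphi(\tfrac{31}{14})+0.35<1.96,\qquad
h(v)\le\tfrac27\kappa+\tfrac32+\varphi(\tfrac{55}{14})+0.175<1.992 .
\]
Claim 2 is proved.

\medskip
Let \(\Sigma\) be the sum of all the shares \(\sigma(v,p)\). Claim 1, Lemma 1 and Claim 2 give
\[
2|V|-2\ \le\ 2n-\sum_{v\ \mathrm{coupled}}\frac1{m(p_v)}\ \le\ \Sigma\ \le\ 2|V|-\frac{2w(V)}{w_d}\ \le\ 2|V|-2 .
\]
So equality holds throughout. By Claim 2, all words have level at least \(3\). Equality in Claim 1 then means that \(w(V^p)=w(V^{\bar p})\) for every \(p\). Take a word \(v\) of least weight and a literal \(p\in v\) with \(b(p)=w(v)\). Then \(V^p\) and \(V^{\bar p}\) are single words. They form a couple of positive level, contrary to Lemma 3(c). \(\square\)

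\paragraph{Proposition 2.} \emph{Every admissible code has weight at most \(w_d\).}

\paragraph{Proof.} Let \(V\) be an optimal code with the fewest words. It suffices to show that \(|V|=1\). Suppose not. By Proposition 1 there is a removable word \(x\), with a set \(Z\) of private literals; let \(W\) be the reduction. Merging twins in \(W\) gives an admissible code with fewer words than \(V\), and hence with smaller weight. By \eqref{red},
\begin{equation}\label{loss}
\text{the total cost of merging exceeds }\tfrac12b(Z)-1\ge0 .
\end{equation}
For \(\mu=\frac34\) merging is free, and we are done. Let \(\mu=\frac57\).

The word \(x\) conflicts with every old word of \(W\) and with no new one. So if a new word \(Q\cup\{y\}\) has an old twin \(s=Q\cup\{\bar y\}\), then
\begin{equation}\label{twin}
y\in x,\qquad V^{\bar y}=\{s\},\qquad b(y)=\tfrac32 .
\end{equation}

\textbf{Case 1: \(|Z|=2\).} Some new word has a twin. This twin is not old, since \eqref{twin} would give \(1+b(Z\cup\{y\})=\frac92<w_3\), contrary to Lemma 3(a). So the two new words are twins, with a common part \(R\) of level \(2\). The set \(G(x,Z)\) has weight \(3<4\), so Lemma 3(b) forces \(x\setminus Z=R\). Then \(G(x,Z)\) is a tight triple, a contradiction.

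\textbf{Case 2: \(Z=\{z\}\).} No two new words are twins, because \(V\) has no twins. Consider a costly merging, of words \(B\cup\{p\}\) and \(B\cup\{\bar p\}\) of level \(2\). Each of them is either an old word or is merged from a new word and its old twin. At least one of them, say \(B\cup\{p\}\), is of the second kind, and it gives a literal \(y\in x\) as in \eqref{twin}. If \(B\cup\{\bar p\}\) is also of the second kind, it gives another such literal, which we call \(q\). If it is old, then \(x\) conflicts with it at \(p\), we have \(V^{\bar p}=\{B\cup\{\bar p\}\}\), and we put \(q=p\). In both cases \(b(y)+b(q)\le\frac92\), and \(V^{\bar y}\cup V^{\bar q}\) is the set of old words absorbed into \(B\).

Two costly mergings would thus give a set \(T\) of four literals of \(x\) with \(1+b(T)\le10<w_4\), contrary to Lemma 3(a). So the total cost is \(\frac27\), and \(b(z)=2\) by \eqref{loss}.

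Let \(T=\{z,y,q\}\). Every word of \(V\) outside \(G(x,T)\) is an old word that is not absorbed into \(B\), so it conflicts exactly once with \(B\). The word \(x\) does not conflict with \(B\), and \(G(x,T)\) has weight at most \(\frac{15}2<8\). Lemma 3(b) therefore forces \(x\setminus T=B\). Then neither new word conflicts with \(B\), so both are absorbed into \(B\). It follows that \(x\) and the two words of \(V^{\bar z}\) use only the \(d-3\) positions of \(B\) and those of \(z,y,q,p\). They form a tight triple, a contradiction. \(\square\)

\paragraph{Proof of Theorems 2 and 3.} The weight of a \(d\)-code is its size. Hence Proposition 2 with \(\mu=\frac57\) gives Theorem 3, and with \(\mu=\frac34\) it gives \(M_d\le3\cdot2^{d-2}\) for \(d\ge3\).

Now recall the doubling from \cite{KP}. Take two copies of a code on disjoint sets of positions, and a literal \(p\) at a further position. Add \(p\) to all words of one copy and \(\bar p\) to all words of the other. This shows that \(M_{d+1}\ge2M_d\), and so \(M_2\le3\). Repeated doubling of \(G_2=\{00*,\,{*}10,\,1{*}1\}\) gives a neighborly \(d\)-code \(G_d\) without twin pairs that has \(3\cdot2^{d-2}\) words. \(\square\)

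\paragraph{Proof of Theorem 1.} For \(d\ge2\), Lemma 2 and Theorem 3 give \(S_d\le\frac57\,2^{d+1}\). Clearly \(S_1=2\). \(\square\)

\section{The Structure of Extremal Codes}

Proposition 1 also determines the cases of equality in Theorem 2. Two codes are \emph{isomorphic} if they differ only by permuting positions, exchanging \(0\) and \(1\) at some positions, and adding or deleting unused positions.

\paragraph{Theorem 4.} \emph{For \(d\ge2\), every neighborly \(d\)-code without twin pairs that has \(3\cdot2^{d-2}\) words is isomorphic to \(G_d\).}

\paragraph{Proof.} Let \(\mu=\frac34\). Merging is now free, so for \(d\ge3\) the bound \(w(V)\le w_d\) holds for every neighborly code whose words have at most \(d\) literals and which has no twin pair of \emph{full} words. Call such a code \emph{extremal} if its weight is \(w_d\). In an extremal code both literals occur at each used position, since an unopposed literal could be erased with a gain in weight. Say that a code \emph{splits} at \(p\) if each word contains \(p\) or \(\bar p\).

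If \(d\ge4\) and an extremal code splits at \(p\), then erasing this position from \(V^p\) and from \(V^{\bar p}\) gives two extremal codes for the parameter \(d-1\). We call them the \emph{halves}. They use disjoint sets of positions, since a common position would produce a second conflict.

We claim that for \(d\ge4\) every extremal code \(V\) with \(|V|\ge2\) splits. We use induction on \(|V|\). If \(V\) has a twin pair, merge it. Either only the empty word remains, or the induction hypothesis applies; in both cases \(V\) splits. Otherwise \(V\) is optimal and has a removable word \(x\). By \eqref{red}, the reduction \(W\) is extremal and has exactly two new words. By induction, \(W\) splits at some \(p\).

Suppose that \(x\) contains neither \(p\) nor \(\bar p\). For \(j=0,1\), let the half \(W_j\) contain \(r_j\) of the new words, and let \(x_j\) be the part of \(x\) on the positions used by \(W_j\). Then \(x_j\) conflicts exactly once with each old word of \(W_j\). We have \(w_{r+1}>\frac32r\) for \(r=0,1,2\). So if \(|x_j|\le d-2-r_j\), replacing the new words of \(W_j\) by \(x_j\) would increase its weight, which is impossible. Hence
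\[
d-1\ge|x_0|+|x_1|\ge(d-1-r_0)+(d-1-r_1)=2d-4,
\]
which is false for \(d\ge4\). Thus \(V\) splits at \(p\), and the claim is proved.

By the claim, it remains to treat \(d=2\) and \(d=3\). For \(d=2\), the three sets \(\prop(v)\) are distinct, pairwise intersecting pairs. They have no common element, as three words cannot pairwise conflict at one position. So the code is isomorphic to \(G_2\).

Let \(d=3\) and \(|V|=6\). Suppose first that \(|V^p|\le2\) for every \(p\). Then the three values \(b(p)\) of each word are \(1,2,2\). Let \(n_{ab}\) be the number of positions whose two literals occur \(a\) and \(b\) times. Counting pairs of words and counting literals, we get
\[
n_{11}+2n_{12}+4n_{22}=15,\qquad 2n_{11}+3n_{12}+4n_{22}=18 .
\]
Hence \(n_{11}+n_{12}=3\) and \(n_{12}+4n_{22}=12\), so \(n_{12}=0\). Then no word is removable, contrary to Proposition 1.

Thus some \(V^p\) is a copy of \(G_2\) with \(p\) added. A word containing neither \(p\) nor \(\bar p\) must use exactly the three positions of this copy, so there is at most one such word. Hence \(V^{\bar p}\ne\emptyset\). The words of \(V^{\bar p}\) avoid those three positions, so no such word exists. Therefore \(V\) splits at \(p\) and is isomorphic to \(G_3\). \(\square\)

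\paragraph{Remarks.} Theorems 2 and 4 settle the problem for codes, but the value of \(S_d\) remains unknown. Together with \cite{GKP}, we have
\[
\tfrac98\,2^d\le S_d\le\tfrac{10}7\,2^d\qquad(d\ge4).
\]
We do not claim that the constant \(\frac57\) in Theorem 3 is best possible. It cannot, however, be replaced by anything below \(\frac23\). Let \(K_d\) be the largest size of a neighborly \(d\)-code without twin pairs and tight triples. For \(d\ge3\), take the \(2^{d-1}\) words built in the proof of Lemma 3(b) from \(Q=\{p\}\) and \(R=\{q\}\). Add the words \(\{\bar p,\bar q\}\cup v\), where \(v\) runs over such a \((d-2)\)-code on unused positions. This gives \(K_d\ge2^{d-1}+K_{d-2}\), and so \(\liminf K_d/2^d\ge\frac23\). A bound \(S_d\le c\,2^d\) with \(c<\frac43\) would therefore need geometric information beyond Lemma 2.

\end{document}
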